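# A short proof of the Ito–Mieda theorem on the Rapoport–Zink tower for GSp(4)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito and Mieda proved that quasi-cuspidal representations of $\mathrm{GSp}_4(\mathbb Q_p)$ occur in the $\ell$-adic cohomology of the basic Rapoport–Zink tower only in degrees 2, 3 and 4. We deduce this from Artin vanishing for affinoids and the compact support of cuspidal matrix coefficients. On the way we show that the tower is Stein, so the cohomology in degree 2 vanishes altogether.

## 1. Introduction

Let $p\neq\ell$ be primes; $p=2$ is allowed. Let $C$ be a completed algebraic closure of $\breve{\mathbb Q}_p=W(\overline{\mathbb F}_p)[1/p]$. Put $G=\mathrm{GSp}_4(\mathbb Q_p)$ and $K_0=\mathrm{GSp}_4(\mathbb Z_p)$.

Let $(\mathbb X,\lambda_0)$ be a principally polarized $p$-divisible group over $\overline{\mathbb F}_p$ of height 4, isoclinic of slope $1/2$. The Rapoport–Zink space $\mathfrak M$ classifies $p$-divisible groups $X$ with a quasi-isogeny $\rho$ from $\mathbb X$ modulo $p$, such that a $\mathbb Q_p^\times$-multiple of $\lambda_0$ induces a principal polarization of $X$. Level structures give a tower $(M_K)_{K\subset K_0}$ of finite étale covers of its generic fibre over $C$. These are smooth threefolds. The tower carries commuting actions of $G$ and of the group $J$ of self-quasi-isogenies of $\mathbb X$ preserving $\lambda_0$ up to a scalar. Put

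$$H^i_{\rm RZ}=\varinjlim_K H^i_c(M_K,\mathbb Q_\ell)\otimes\overline{\mathbb Q}_\ell .$$

Let $M_K^\circ\subset M_K$ be the open and closed locus where $\rho$ has height 0. A smooth representation of $G$ is *quasi-cuspidal* if its matrix coefficients are compactly supported modulo the centre.

**Theorem.**

* **(a)** Each $M_K^\circ$ admits a finite morphism to an affine space.
* **(b)** $H^i_{\rm RZ}=0$ for $i\le 2$.
* **(c)** For $i\ge5$, the $G$-representation $H^i_{\rm RZ}$ has no nonzero quasi-cuspidal subquotient.

### Previous results

The main theorem of Ito and Mieda [IM] says that $H^i_{\rm RZ}$ has no quasi-cuspidal subquotient unless $i=2,3,4$. It is contained in (b) and (c). Their proof stratifies integral models with Drinfeld level structure. It constructs group actions on the cohomology of the strata, using formal nearby cycles and cohomological correspondences. It then uses the Bernstein centre to show that the boundary terms are parabolically induced.

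Mieda [M2, Cor. 1.2] later excluded from degree 2, under a technical assumption, the representations that are supercuspidal for $G$ but not for $J$. Ito and Mieda have announced finer results by global methods [M3].

Hamann [Ham] proved a duality theorem for the supercuspidal part, using the Fargues–Scholze theory of sheaves on $\mathrm{Bun}_G$ and a case of the Harris–Viehmann conjecture. He observed that, together with the Stein conjecture of Hansen and Scholze [Han, Conj. 1.10], it bounds the degrees. Here that bound would be 3 and 4. Yang [Y] recently proved the Stein conjecture for the basic $\mathrm{GL}_n$ tower with $n$ odd and $\mu=(1,1,0,\dots,0)$.

### What is new

The proof is new. I have also not found (a) or the vanishing of $H^2_{\rm RZ}$ in the literature. The latter refutes, in degree 2, the expectation stated in the introduction of [IM].

The argument for (c) is as follows. The period map $\pi$ to the Lagrangian Grassmannian $Q$ misses only a compact set of classical points. This set has arbitrarily small *affinoid* neighbourhoods $T$. If $U\subset M_K$ is affinoid, so is $U\cap\pi^{-1}T$, and Artin vanishing gives $H^i_c(U\setminus\pi^{-1}T)=0$ for $i>4$. By (a), such $U$ exhaust $M_K^\circ$. So the tower over $Q\setminus T$ has no cohomology above degree 4, once we drop the support condition along $G$-orbits. Dropping it replaces compact induction by induction, and a cuspidal representation cannot tell these apart.

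We use no integral models with level at $p$, no nearby cycle computations, no parabolic induction, no Bernstein centre and no sheaves on $\mathrm{Bun}_G$. We use no result of [IM]. We do use the Scholze–Weinstein description of the infinite-level space, which postdates [IM]. All inputs are listed in §2, and none of them concerns the cohomology of the tower.

For (a) we multiply integral modular forms by period coordinates and test properness at infinite level. This strategy appears in [Y]. The estimates there use the stability of a vector bundle, which fails in our case. We use vector-valued forms and two direct estimates instead.

## 2. Standard facts

Analytic spaces are Berkovich spaces over $C$, and affinoids are strict. A *compact domain* is a finite union of affinoid domains. Compact domains correspond to quasi-compact open subsets of the associated adic space.

Let $L=\mathbb Z_p^4\subset V=\mathbb Q_p^4$, with the standard symplectic form $\psi$. Let $G^\circ\subset G$ be the subgroup where the similitude is a unit. Write $M=M_{K_0}$.

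Let $(N,\varphi)$ be the covariant isocrystal of $\mathbb X$. We normalize it so that $N=N_1^{\oplus2}$, where $N_1$ has a basis $e,\varphi e$ with $\varphi^2e=p^{-1}e$. The polarization gives a symplectic form on $N$ with $\langle\varphi x,\varphi y\rangle=p^{-1}\varphi\langle x,y\rangle$. The space

$$W=(\wedge^2N)^{p\varphi=1}$$

is a $\mathbb Q_p$-form of $\wedge^2N$. Let $Q\subset\mathbb P(W)_C$ be the variety of Lagrangian planes in $N_C$, in its Plücker embedding.

**(F1) The period map** [RZ, Ch. 5], [Fa, §2.3]. The space $M$ is separated and has no boundary. Let $\omega=\omega_{X^\vee}$ be the rank two Hodge bundle on $\mathfrak M$. On $M$, the quasi-isogeny embeds $\omega$ in $N\otimes\mathcal O_M$ as a Lagrangian subbundle. This defines an étale map $\pi:M\to Q$. Let $\Omega$ be its image. We also write $\pi$ for the induced maps on the tower.

**(F2) Modular forms.** For some $m\geq 1$, the bundle $\omega\otimes(\det\omega)^{m}$ is generated on $\mathfrak M$ by finitely many global sections.

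Indeed, up to quasi-isogeny $(\mathbb X,\lambda_0)$ comes from the square of a supersingular elliptic curve. Hence $X$ is pulled back from the moduli scheme of principally polarized abelian surfaces with a fine prime-to-$p$ level [RZ, Ch. 6]. On that scheme $\det\omega$ is ample [FC, V.2].

**(F3) The Fargues–Fontaine curve** [FF]. Let $\mathcal X$ be the curve attached to $C$, let $B$ be its Fréchet period ring, and let $\theta:B\to C$ be evaluation at the point $\infty$. This point is the divisor of a generator $t$ of $\mathbb Z_p(1)\subset B^{\varphi=p}=H^0(\mathcal O(1))$. There is an exact sequence of Banach spaces

$$0\to\mathbb Q_pt\to B^{\varphi=p}\xrightarrow{\ \theta\ }C\to0. \tag{1}$$

Every vector bundle is a sum of stable bundles $\mathcal O(\lambda)$, $\lambda\in\mathbb Q$. The rank of $\mathcal O(\lambda)$ is the denominator of $\lambda$. Isocrystals of a fixed slope embed fully faithfully into bundles. The same holds over any complete algebraically closed extension of $C$.

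The bundle of $N$ is $\mathcal E=\mathcal O(1/2)^{\oplus2}$. It has fibre $N_C$ at $\infty$ and a symplectic form with values in $\mathcal O(1)$. The sections of $\mathcal O(1/2)$ are

$$y(u)\,e+y(u^p)\,\varphi e,\qquad y(u)=\sum_{n\in\mathbb Z}p^{-n}[u^{p^{2n}}],\quad u\in\mathfrak m_{C^\flat}. \tag{2}$$

For the relative curves $\mathcal X_S$, this formula identifies the functor $S\mapsto H^0(\mathcal X_S,\mathcal O(1/2))$ with the perfectoid open unit disc ([FS, Prop. II.2.2], applied to $\mathbb Q_{p^2}$).

**(F4) Infinite level** [SW1, §§5.1, 6.3], [SW2, Lectures 23–24]. Let $M_\infty=\varprojlim M_K$, as a diamond. For $S$ affinoid perfectoid over $C$, the set $M_\infty(S)$ consists of the linear maps $\alpha:V\to H^0(\mathcal X_S,\mathcal E)$ such that

$$\langle\alpha v,\alpha v'\rangle=c\,t\,\psi(v,v')\qquad(v,v'\in V) \tag{3}$$

for some $c\in\underline{\mathbb Q_p^\times}(S)$. The locus $M^\circ_\infty$ is given by $c\in\underline{\mathbb Z_p^\times}(S)$. Thus $M_\infty$ is the disjoint union of the translates $gM_\infty^\circ$, $g\in G/G^\circ$.

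To obtain this form of the statement for every $p$, start from the unpolarized case. It identifies triples $(X,\rho,L\cong T_pX)$ with injections $\alpha:V\otimes\mathcal O\to\mathcal E$ whose cokernel is a rank two bundle on the divisor $t=0$. It is compatible with Cartier duality, so the polarization condition becomes (3). The condition on the cokernel is then automatic: (3) shows that $t\alpha^{-1}$ is regular and that $\det\alpha$ is $t^2$ up to a unit.

We use three further parts of this description.

* **(i)** If $\alpha\in M_\infty(C)$ lies over $x\in M(C)=\mathfrak M(\mathcal O_C)$, then $\theta\alpha:L\to N_C$ is the Hodge–Tate map. Its image spans the plane $\pi(x)$ and lies in the $\mathcal O_C$-lattice $\omega_x$ of that plane.
* **(ii)** The map $M_\infty\to\Omega$ is the pro-étale $G$-torsor of similitudes from $V$ to a $\mathbb Q_p$-local system $\mathbb V$. Like any such local system, $\mathbb V$ has a $\mathbb Z_p$-lattice near each point [dJ, §4].
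* **(iii)** The group $G\times J$ acts continuously on $M_\infty$. For $K'\subset J$ compact open, $M_\infty$ is a $K'$-torsor over a smooth separated rigid space $M_\infty/K'$. These quotients form the dual tower [SW2, Cor. 23.3.2].

**(F5) Étale cohomology.** Let $U$ be a compact domain in a smooth separated space of dimension $d$. The groups $H^i(U,\mathbb Z/\ell^n)$ are finite [B3, §5]. If $U$ is affinoid, they vanish for $i>d$. This is Artin vanishing [B4, §6], [BM, §7].

We also use excision sequences and Poincaré duality [B2]. Finally, by [Hu] (see also [Fa, §4.1]),

$$H^i_c(M_K,\mathbb Q_\ell)=\varinjlim_O\Big(\varprojlim_nH^i_c(O,\mathbb Z/\ell^n)\Big)\otimes\mathbb Q_\ell, \tag{4}$$

where $O$ runs over the relatively compact open subsets.

**(F6) Compact representations** [BZ, Thm. 2.44]. A smooth representation of $G^\circ$ over $\overline{\mathbb Q}_\ell\cong\mathbb C$ is *compact* if its matrix coefficients have compact support. An irreducible compact representation is projective in the category of smooth representations.

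## 3. The period domain

Let $\Sigma=Q\cap\mathbb P(W)(\mathbb Q_p)$. This is the compact set of $\varphi$-stable Lagrangian planes of $N$. The first assertion below is known (see [Har], [CFS]), but the proof is short.

**Lemma 1.** We have $\Omega=Q\setminus\Sigma$. There are affinoid neighbourhoods $T_1\supset T_2\supset\cdots$ of $\Sigma$ in $Q$ with intersection $\Sigma$.

*Proof.* Let $F\subset N_{C'}$ be a Lagrangian plane, with $C'/C$ complete and algebraically closed. Let $\mathcal E_F\subset\mathcal E$ be the subsheaf of sections whose value at $\infty$ lies in $F$. It has degree 0. The form $t^{-1}\langle\ ,\ \rangle$ is $\mathcal O$-valued on $\mathcal E_F$, and it is perfect because the degree is 0. By (3), $F$ lies over a point of $\Omega$ exactly when $\mathcal E_F$ is trivial.

Suppose $\mathcal E_F$ is not trivial. Being self-dual, it has a summand $\mathcal O(\lambda)\oplus\mathcal O(-\lambda)$ with $\lambda>0$. So $\lambda$ has denominator at most 2. Also $\lambda\le1/2$, since $\mathcal O(\lambda)\subset\mathcal E$. Hence $\lambda=1/2$, and $\mathcal O(\lambda)\subset\mathcal E$ comes from a rank two sub-isocrystal $N'\subset N$. Then $N'_{C'}\subset F$, so $F=N'_{C'}$ lies in $\Sigma$. Conversely, if $F\in\Sigma$, then $\mathcal E_F$ contains $\mathcal O(1/2)$ and is not trivial.

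Choose a basis of $W$. The closed balls of radius $|p|^n$ around the points of $\mathbb P^5(\mathbb Q_p)$ form a finite disjoint family of polydiscs, indexed by $\mathbb P^5(\mathbb Z/p^n)$. Let $T_n$ be the intersection of their union with $Q$. ∎

## 4. The tower is Stein

Write $\|\cdot\|$ for the largest absolute value of the coordinates of a vector or matrix, in fixed bases of $L$ and $N$. Let $P\subset M_\infty(C)$ be the set of solutions of (3) with $c=1$. It surjects onto $M^\circ(C)$, because the similitude $K_0\to\mathbb Z_p^\times$ is onto.

**Lemma 2.** For every $R$, the set $\{\alpha\in P:\|\theta\alpha\|\le R\}$ has relatively compact image in $M^\circ$.

*Proof.* By (2), the linear maps $\alpha$ form a perfectoid open unit polydisc with coordinates $u_1,\dots,u_8$. The entries of the matrix $\theta\alpha$ are the $\theta y(u_j)$ and $\theta y(u_j^p)$.

Give $p$ valuation 1, and let $u\neq0$ have valuation $s>0$. The terms of the series $\theta y(u)$ have valuations $p^{2n}s-n$. This is strictly convex in $n$. Its minimum is attained only once, unless $p^{2n}(p^2-1)s=1$ for some $n$. That exception cannot occur for both $s$ and $ps$. So one of $\theta y(u)$ and $\theta y(u^p)$ has valuation at most $\min_n(p^{2n+1}s-n)$, which tends to $-\infty$ as $s\to0$.

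The bound $\|\theta\alpha\|\le R$ therefore confines $\alpha$ to a closed polydisc of radius less than 1. In that polydisc, equation (3) with $c=1$ defines a closed, hence quasi-compact, subspace. By (F4), this subspace maps to $M^\circ$. ∎

**Lemma 3.** There is $\delta>0$ such that $\|\wedge^2\theta\alpha\|\ge\delta$ for all $\alpha\in P$.

*Proof.* The wedge product followed by the Pfaffian gives nondegenerate symmetric forms $(\ ,\ )$ on the six-dimensional $\mathbb Q_p$-spaces $\wedge^2V$ and $W$. The first is split. The second is not. Indeed, a maximal isotropic subspace of $\wedge^2N$ is $l\wedge N$ or $\wedge^2h$, for a unique line $l$ or hyperplane $h$. If it were defined over $\mathbb Q_p$, then $l$ or $h$ would be $\varphi$-stable. But sub-isocrystals of $N$ have even rank.

Suppose that $\alpha_k\in P$ and $\wedge^2\theta\alpha_k\to0$. Put

$$\beta_k=\wedge^2\alpha_k\in\mathrm{Hom}(\wedge^2V,W)\otimes B^{\varphi=p}.$$

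By (3), $(\beta_ka,\beta_ka')=t^2(a,a')$. Since $\theta\beta_k\to0$, the open mapping theorem applied to (1) gives

$$\beta_k=tg_k+\varepsilon_k,\qquad g_k\in\mathrm{Hom}(\wedge^2V,W),\quad\varepsilon_k\to0.$$

Grassmannians over $\mathbb Q_p$ are compact. So we may assume that the graphs of the $g_k$ converge to a six-dimensional subspace $\Gamma\subset\wedge^2V\oplus W$.

Each $a\oplus w\in\Gamma$ is a limit of vectors $a_k\oplus g_ka_k$, and then $\beta_ka_k\to tw$. Passing to the limit gives $(w,w')=(a,a')$ for all $a\oplus w$ and $a'\oplus w'$ in $\Gamma$. Thus $\Gamma$ is totally isotropic of half dimension in $\wedge^2V\perp(-W)$. By Witt cancellation $W$ is split, a contradiction. ∎

*Proof of Theorem (a).* It suffices to treat $K=K_0$. Let $f_1,\dots,f_r$ generate $\omega\otimes(\det\omega)^m$ on $\mathfrak M$, as in (F2). Through $\omega\subset N\otimes\mathcal O_M$ they become vector-valued analytic functions. They define a morphism to an affine space,

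$$\Phi=(f_1,\dots,f_r):M^\circ\longrightarrow\big(N_C\otimes(\wedge^2N_C)^{\otimes m}\big)^r .$$

Let $\alpha\in P$ lie over $x$. The $f_j(x)$ generate the lattice $\omega_x\otimes(\wedge^2\omega_x)^{\otimes m}$. By (F4)(i), this lattice contains $\theta\alpha v\otimes(\theta\alpha v'\wedge\theta\alpha v'')^{\otimes m}$ for all $v,v',v''\in L$. With Lemma 3 this gives

$$\|\Phi(x)\|\ \ge\ \|\theta\alpha\|\cdot\|\wedge^2\theta\alpha\|^m\ \ge\ \delta^m\|\theta\alpha\| .$$

Let $R\in|C^\times|$. By Lemma 2, the $C$-points of the closed analytic domain $\{\|\Phi\|\le R\}$ lie in a compact set. They are dense in this domain, so the domain is compact. Since $M^\circ$ is separated and has no boundary, $\Phi$ is proper.

The vectors $f_j(x)$ span $F\otimes(\wedge^2F)^{\otimes m}$, where $F=\pi(x)$. So $\Phi(x)$ determines $\pi(x)$, for points over any extension field. As $\pi$ is étale, the fibres of $\Phi$ are discrete, and hence finite. A proper morphism with finite fibres is finite [B1, Cor. 3.3.8]. ∎

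In particular, the affinoids $\{\|\Phi\|\le R\}$ exhaust $M_K^\circ$.

*Proof of Theorem (b).* Let $O\subset M_K^\circ$ be open and relatively compact. Choose $O\subset U\subset O'$, with $U$ affinoid and $O'$ open and relatively compact. Let $i\le2$ and take coefficients in $\mathbb Z/\ell^n$. The restriction $H^{6-i}(O')\to H^{6-i}(O)$ factors through $H^{6-i}(U)=0$. By Poincaré duality, $H^i_c(O)\to H^i_c(O')$ is zero for every $n$. By (4), $H^i_c(M_K^\circ,\mathbb Q_\ell)=0$. Taking the limit over $K$ and translating by $G$ gives (b). ∎

## 5. Cuspidal representations and supports

### Elementary sets

Let $\mathcal M=\varprojlim_K|M^\circ_K|$. This is a locally compact space with an action of $G^\circ$. From now on $\pi$ denotes the map $\mathcal M\to Q$.

A *compact domain* in $\mathcal M$ is the preimage of a compact domain in some $M_K^\circ$. An *elementary set* is a difference $A=U\setminus U'$ of two compact domains, where we may assume $U'\subset U$. Finite intersections of elementary sets are elementary. The sets $\{\|\Phi\|<R\}$, $R\in|C^\times|$, are open and elementary, and they exhaust $\mathcal M$. By continuity of the action, every elementary set has an open stabilizer in $G\times J$.

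For small $K$, an elementary set $A$ is the preimage of $A_K=U_K\setminus U'_K\subset M_K^\circ$. By (F5) and excision, the groups $H^i_c(A_K,\mathbb Z/\ell^n)$ are finite. Their inverse limit $H^i_c(A_K,\mathbb Z_\ell)$ is a finitely generated $\mathbb Z_\ell$-module. Put

$$H^i_c(A)=\varinjlim_KH^i_c(A_K,\mathbb Z_\ell)\otimes\overline{\mathbb Q}_\ell .$$

These groups are covariant for open inclusions and contravariant for closed inclusions. A partition of $A$ into an open and a closed elementary subset gives a long exact sequence.

**Lemma 4.** The stabilizer of $A$ in $G\times J$ acts smoothly on $H^i_c(A)$. If $K'\subset J$ is an open subgroup stabilizing $A$, then $H^i_c(A)^{K'}$ is finite-dimensional.

*Proof.* Smoothness in the $G$-direction is clear. We may shrink $K'$ so that it is pro-$p$ and stabilizes $U$ and $U'$. Put $H=H^i_c(A_K,\mathbb Z_\ell)$, with $K$ small and pro-$p$.

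Smoothness in the $J$-direction is automatic, by a variant of an observation in [IM, §2]. Elements of $K'$ have $q$-th roots for every prime $q\ne p$. So every finite quotient of the abstract group $K'$ is a $p$-group. The kernel of $\mathrm{Aut}(H/\ell^n)\to\mathrm{Aut}(H/\ell)$ is an $\ell$-group. Hence $K'$ acts on $H$ through its image in $\mathrm{Aut}(H/\ell)$, a finite $p$-group. The kernel of the action contains all $p^k$-th powers for some $k$, so it is open.

For finiteness, the long exact sequence reduces us to $A=U$. View $U$ as a quasi-compact open subspace of $M_\infty$. By (F4)(iii) and (F5), the number $d=\dim H^i(U/K',\mathbb F_\ell)$ is finite. Since $K$ and $K'$ are pro-$p$, Hochschild–Serre gives

$$H^{K'}/\ell\ \hookrightarrow\ H^i(U_K,\mathbb F_\ell)^{K'}=H^i(U,\mathbb F_\ell)^{K\times K'}\ \subset\ H^i(U/K',\mathbb F_\ell).$$

So $H^{K'}$ has rank at most $d$, independently of $K$. ∎

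### Dropping the support condition

Let $D,D'\subset Q$ be compact domains and let $Y=\pi^{-1}(D\setminus D')$. This set is stable under $G^\circ$ and under an open subgroup of $J$. Its intersection with an elementary set is elementary. Define

$$H^i_c(Y)=\varinjlim_O H^i_c(Y\cap O),\qquad \widehat H^i(Y)=\Big(\varprojlim_U H^i_c(Y\cap U)\Big)^{\rm sm}.$$

Here $O$ runs over the open elementary sets and $U$ over the compact domains of $\mathcal M$. The superscript denotes the vectors fixed by an open subgroup of $G\times J$. Both spaces are smooth representations of $G^\circ$. Extension by zero along $Y\cap O\subset Y\cap U$, for $O\subset U$, gives an equivariant map $H^i_c(Y)\to\widehat H^i(Y)$.

**Proposition 5.** Suppose that $D\setminus D'$ is relatively compact in $\Omega$. Then for every irreducible compact representation $\tau$ of $G^\circ$ and every $i$, the map

$$\mathrm{Hom}_{G^\circ}\big(\tau,H^i_c(Y)\big)\longrightarrow\mathrm{Hom}_{G^\circ}\big(\tau,\widehat H^i(Y)\big)$$

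is bijective.

*Proof.* Call a connected affinoid domain $E\subset\Omega$ *small* if $\mathbb V|_E$ has a lattice. By (F4)(ii), finitely many small affinoids cover $D\setminus D'$.

*Step 1: reduction to one small affinoid.* For $E$ small, $D\setminus D'$ is the disjoint union of its closed subset $(D\cap E)\setminus D'$ and its open subset $D\setminus(D'\cup E)$. This partition gives compatible long exact sequences for $H^*_c$ and $\widehat H^*$.

For $H^*_c$ this is clear. For $\widehat H^*$, fix a sufficiently small compact open subgroup $\mathcal K\subset G\times J$. The $\mathcal K$-stable domains $U$ are cofinal. By Lemma 4, the $\mathcal K$-invariants of the long exact sequence for $Y\cap U$ form an exact sequence of finite-dimensional spaces. It stays exact in the inverse limit over $U$, by Mittag-Leffler, and then in the union over $\mathcal K$.

The functor $\mathrm{Hom}_{G^\circ}(\tau,-)$ is exact by (F6). By the five lemma and induction on the size of the cover, we may assume that $D\setminus D'$ lies in one small affinoid $E$.

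*Step 2: the local case.* Let $\mathbb L\subset\mathbb V|_E$ be a lattice. A point of $\pi^{-1}E$ trivializes $\mathbb V$, and so pulls $\mathbb L$ back to a lattice in $V$. This lattice is a locally constant, $G^\circ$-equivariant function on $\pi^{-1}E$. Its values form one orbit, since $E$ is connected.

Let $Z$ be the fibre over one of these values, and let $K_1\subset G^\circ$ be the stabilizer of that value. Then $K_1$ is compact open and $Z$ is a $K_1$-torsor over $E$. So $Z$ is a compact domain. With $A=Y\cap Z$ we get

$$Y=\bigsqcup_{g\in G^\circ/K_1}gA .$$

Each $gA$ is open and closed in $Y$. A compact subset of $\mathcal M$ meets only finitely many of them, because the $gZ$ form an open partition of the closed set $\pi^{-1}E$. Therefore

$$H^i_c(Y)=\bigoplus_gH^i_c(gA)\ \subset\ \widehat H^i(Y)=\Big(\prod_gH^i_c(gA)\Big)^{\rm sm}.$$

Let $f:\tau\to\widehat H^i(Y)$ be equivariant. We must show that its image lies in the direct sum. The representation $\tau$ is generated by one vector, and $J$ commutes with $G$. So the image of $f$ is fixed by a single open subgroup $K'\subset J$, which we may take to stabilize $A$.

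The component of $f$ at $A$ is then a $K_1$-map $f_1:\tau\to H^i_c(A)^{K'}$. By Lemma 4 its target is smooth and finite-dimensional. Hence the coordinates of $f_1$ are finitely many smooth linear forms on $\tau$.

For $v\in\tau$, the component of $f(v)$ at $gA$ is $g\,f_1(g^{-1}v)$. The coordinates of $g\mapsto f_1(g^{-1}v)$ are matrix coefficients of $\tau$, so they have compact support. Thus only finitely many components of $f(v)$ are nonzero. ∎

## 6. Proof of Theorem (c)

Let $i\ge5$ and let $\tau$ be an irreducible compact representation of $G^\circ$. Take $T_n$ as in Lemma 1, and put $Y_n=\pi^{-1}(Q\setminus T_n)$.

Let $U=\{\|\Phi\|\le R\}\subset\mathcal M$ with $R\in|C^\times|$. By (a), each $U_K$ is affinoid. So is $U_K\times_QT_n$, since it is closed in $U_K\times T_n$. With coefficients in $\mathbb Z/\ell^k$, there is an exact sequence

$$H^{i-1}(U_K\times_QT_n)\longrightarrow H^i_c\big((Y_n\cap U)_K\big)\longrightarrow H^i(U_K).$$

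Both outer terms are zero by Artin vanishing, as $i-1>3$. These domains $U$ are cofinal, so $\widehat H^i(Y_n)=0$.

By Lemma 1, $Q\setminus T_n$ is relatively compact in $\Omega$. Proposition 5 now gives

$$\mathrm{Hom}_{G^\circ}\big(\tau,H^i_c(Y_n)\big)=0 .$$

Again by Lemma 1, every compact subset of $\mathcal M$ lies in some $Y_n$. By (4), the representation

$$H^i_\circ=\varinjlim_KH^i_c(M_K^\circ,\mathbb Q_\ell)\otimes\overline{\mathbb Q}_\ell$$

is therefore a quotient of $\bigoplus_nH^i_c(Y_n)$. As $\tau$ is projective, it is not a subquotient of $H^i_\circ$.

As a representation of $G^\circ$, the space $H^i_{\rm RZ}$ is the direct sum of the translates $gH^i_\circ$, $g\in G/G^\circ$. Conjugation by $G$ preserves compactness of representations. So $H^i_{\rm RZ}$ has no irreducible compact $G^\circ$-subquotient.

Finally, $G^\circ$ meets the centre of $G$ in a compact group. So a nonzero quasi-cuspidal representation of $G$ restricts to a compact representation of $G^\circ$, and has an irreducible compact subquotient. Hence $H^i_{\rm RZ}$ has no nonzero quasi-cuspidal subquotient. ∎

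**Remark.** The bound $4=3+1$ is the dimension, plus one for removing the affinoid $T_n$. For the Lubin–Tate tower over $\mathbb Q_p$, the base is an open ball and the period map is surjective, so nothing has to be removed. The same argument then confines cuspidal representations to the middle degree, which is the theorem of [M1] for $\mathbb Q_p$.
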